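\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\square$\medskip}

\begin{document}

\title{Weyl Group Discriminants and Central Invariants for the Drinfeld--Sokolov Bihamiltonian Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin, Liu and Zhang determined the invariants of the Drinfeld--Sokolov bihamiltonian structures of untwisted affine Lie algebras by treating the types one at a time, with computer algebra for $F_4$, $E_6$, $E_7$, $E_8$. We give a short proof that applies to all types at once. Each central invariant is obtained from one commutator, evaluated near a generic point of a wall of the Weyl group.
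\end{abstract}

\section{Introduction}

Consider the problem of classifying compatible pairs of local Poisson brackets that deform a semisimple pair of hydrodynamic type with $n$ components. By \cite{LZ, DLZ06}, such a pair is determined up to Miura type transformations by a flat pencil of metrics and by $n$ functions of one variable, the {\it central invariants} $c_1,\dots,c_n$.

The basic examples come from the construction of Drinfeld and Sokolov \cite{DS}, which starts from a simple Lie algebra $\g$ and an invariant bilinear form on it. Their invariants were found by Dubrovin, Liu and Zhang \cite{DLZ}. The flat pencil is that of the Frobenius manifold of orbits of the Weyl group \cite{SYS, Saito, Dub}, and
\begin{equation}\label{answer}
c_i=\frac1{48}\la\al_i^\vee,\al_i^\vee\ra,\qquad i=1,\dots,n,
\end{equation}
where the $\al_i^\vee$ are the simple coroots. In \cite{DLZ} this formula is checked type by type. The classical series are treated with pseudo-differential operators, and the exceptional algebras by explicit Dirac reduction. For $E_6$, $E_7$, $E_8$ the computer output is then compared with the genus one formulae for semisimple Frobenius manifolds.

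The closest later work is that of Lorenzoni, Pedroni and Raimondo \cite{LPR}. They showed that the Drinfeld--Sokolov reduction preserves the characteristic polynomial of the symbol of the pencil. They also deduced from exactness of the pencil and a theorem of Falqui and Lorenzoni \cite{FL} that the $c_i$ are constant, taking semisimplicity from \cite{DLZ}. We know of no earlier derivation of the values \eqref{answer} that is independent of the type.

In this paper we prove both parts of the theorem of \cite{DLZ}, including semisimplicity. The idea is as follows. The pencil is obtained by translating the second bracket along a vector $e$, so the canonical coordinates of a point $u$ are the values of $\lm$ at which the line $u-\lm e$ crosses the discriminant of the Weyl group. At a crossing just one pair of roots $\pm\beta$ vanishes, and $\sigma=\beta^2$ is a local equation of the discriminant. One infinitesimal gauge transformation shows that the symbol of the second bracket, with $p$ standing for $\ep\p_x$, degenerates on the nearby hypersurface $\sigma=p^2$. The central invariant measures this displacement against the metric, and so equals $1/(12\la\beta,\beta\ra)$.

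Several ingredients are borrowed. The description of $c_i$ through the roots of the symbol (Lemma \ref{lem-disp}) is known; see \cite{FL} and \cite[Section 2]{LPR}, where it is credited to \cite{DLZ}. The Miura map and its Poisson property are from \cite{DS}, and our treatment of the dispersionless limit follows that of \cite{DLZ}. Lemma \ref{lem-kernel} is a linearized form of the invariance of the classical $W$-algebra under screening operators \cite{FF}; the degeneration it describes is also implicit in the characteristic polynomial of \cite{LPR}. All of these are proved below. What we add is the passage to the walls, in Lemma \ref{lem-line} and in the proof of Theorem \ref{thm-main}. We quote without proof only the Drinfeld--Sokolov construction itself and classical facts about invariant polynomials and Weyl groups, which are stated where they are used.

The paper is arranged as follows. Sections \ref{sec-ci} and \ref{sec-ds} review central invariants and the Drinfeld--Sokolov reduction. Section \ref{sec-main} states the two theorems and proves the one on the dispersionless limit. Formula \eqref{answer} is proved in Section \ref{sec-proof}, and Section \ref{sec-concl} contains final remarks.

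\section{Central invariants and the symbol of a pencil}\label{sec-ci}

We work over $\C$. Consider compatible brackets $\{u^i(x),u^j(y)\}_a=\Pi_a^{ij}\delta(x-y)$, $a=1,2$, where
\begin{equation}\label{form}
\Pi_a=\sum_{k\ge0}\ep^k\sum_{l=0}^{k+1}A_{k,l;a}(u;u_x,\dots,u^{(l)})\,\p_x^{k-l+1}.
\end{equation}
The entries of the matrix $A_{k,l;a}$ are differential polynomials of degree $l$, with $\deg u^{(s)}=s$. The term with $k=0$ is the {\it dispersionless limit}. At a constant field $u$ we have $\Pi_a=\pi_a(u,\ep\p_x)\,\p_x$, where
\[
\pi_a(u,p)=\sum_{k\ge0}A_{k,0;a}(u)\,p^k=g_a+p\,P_a+p^2Q_a+\cdots
\]
is the {\it symbol}. It is a tensor under changes of the coordinates $u$. Antisymmetry of the bracket gives $\pi_a(u,-p)^T=\pi_a(u,p)$, so $P_a$ is skew-symmetric.

\begin{defn}[\cite{DLZ06, DLZ}]
The pair is {\rm semisimple} if the roots $\lm^1,\dots,\lm^n$ of $\det(g_2-\lm g_1)$ are local coordinates near a generic point. In these {\rm canonical coordinates} $g_1=\diag(f^i)$ and $g_2=\diag(\lm^if^i)$, and the {\rm central invariants} are
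\begin{equation}\label{ci}
c_i=\frac1{3(f^i)^2}\left[Q_2^{ii}-\lm^iQ_1^{ii}+\sum_{k\ne i}\frac{(P_2^{ki}-\lm^iP_1^{ki})^2}{f^k(\lm^k-\lm^i)}\right].
\end{equation}
\end{defn}

\begin{lem}\label{lem-disp}
Fix a point $u$ at which the $\lm^k$ are distinct and the $f^k$ are nonzero. Suppose that a series $\lm(p)=\lm^i+a\,p^2+O(p^3)$ satisfies
\[
\det\big(\pi_2(u,p)-\lm(p)\,\pi_1(u,p)\big)=0.
\]
Then $a=3f^ic_i$.
\end{lem}

\begin{proof}
Use canonical coordinates, and put $P=P_2-\lm^iP_1$, $Q=Q_2-\lm^iQ_1$. The $(i,i)$ entry of the matrix is $p^2(Q^{ii}-af^i)+O(p^3)$. For $k\ne i$, the $(k,i)$ and $(i,k)$ entries are $pP^{ki}+O(p^2)$ and $-pP^{ki}+O(p^2)$. The remaining block is $\diag\big(f^k(\lm^k-\lm^i)\big)+O(p)$ and is invertible. By \eqref{ci}, its Schur complement is
\[
p^2\big(3(f^i)^2c_i-af^i\big)+O(p^3),
\]
and this must vanish.
\end{proof}

\section{The Drinfeld--Sokolov pencil and the Miura map}\label{sec-ds}

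Let $\g$ be a simple Lie algebra of rank $n$, with Cartan subalgebra $\h$, Weyl group $W$, Coxeter number $h$ and exponents $m_1\le\dots\le m_n=h-1$. Fix a nonzero invariant bilinear form $\la\ ,\ \ra$. The dual form on $\h^*$ is written in the same way, so that $\la\beta^\vee,\beta^\vee\ra=4/\la\beta,\beta\ra$ for every root $\beta$. Let $\al_k$ be the simple roots, and let $X_k$, $H_k=\al_k^\vee$, $Y_k$ be Weyl generators. The $X_k$ generate a subalgebra $\n$ with group $N$, the $Y_k$ generate $\n^-$, and $\fb=\h\oplus\n$. The principal gradation $\g=\bigoplus\g^j$ is given by $\deg X_k=1$, $\deg Y_k=-1$.

Put $I=\sum Y_k$ and choose a graded subspace $V$ with $\fb=V\oplus[I,\n]$. It has a basis $\gamma_i\in\g^{m_i}$, $i=1,\dots,n$ \cite{K59}. The vector $e=\gamma_n$ spans the centre of $\n$, and $m_i<h-1$ for $i<n$. We write points of $V$ as $u=\sum u^i\gamma_i$, and put $\p_e=\p/\p u^n$.

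The construction of \cite{DS} is as follows. Every operator
\[
{\cal L}=\ep\p_x+I+q(x),\qquad q(x)\in\fb,
\]
is conjugate, by a unique $N$-valued function, to an operator $\ep\p_x+I+u(x)$ with $u(x)\in V$. Both this function and $u=u[q]$ are polynomial in $q,\ep q_x,\ep^2q_{xx},\dots$. Functionals of $u$ are thus the same as gauge invariant functionals of $q$. Extend two of them, $\phi$ and $\psi$, to all $\g$-valued functions, and let $a$, $b$ be the gradients of the extensions at $I+q$. Then
\begin{equation}\label{pencil}
\{\phi,\psi\}_2-\lm\{\phi,\psi\}_1=-\frac1\ep\int\big\la a,\ \ep b_x+[I+q-\lm e,\,b]\big\ra\,dx
\end{equation}
is gauge invariant, does not depend on the extensions, and is a Poisson bracket for every $\lm$. This is the Drinfeld--Sokolov bihamiltonian structure of the untwisted affine algebra $\hat\g$. The corresponding operators $\ep\Pi_1$, $\ep\Pi_2$ are polynomial in $u,\ep u_x,\dots$ and $\ep\p_x$.

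We always take the extensions that are constant along $\n^-$. Their gradients are orthogonal to $\n^-$, and so lie in $\h\oplus\n^-$.

Since $N$ fixes $e$, we have $u[q-\lm e]=u[q]-\lm e$. Hence a functional that is linear in $u$ has the same gradient at $q$ and at $q-\lm e$, and \eqref{pencil} gives
\begin{equation}\label{shift}
\Pi_2(u)-\lm\,\Pi_1(u)=\Pi_2(u-\lm e).
\end{equation}

The {\it Miura map} is the restriction $\xi\mapsto u[\xi]$ to $\h$-valued functions. Use the coordinates $\xi=\sum\xi^kH_k$, and let $G=(G^{kl})$ be the inverse of the matrix $\la H_k,H_l\ra$. Denote the linearization of the Miura map by
\[
{\cal J}^i_k=\sum_{s\ge0}\frac{\p u^i[\xi]}{\p(\p_x^s\xi^k)}\,\p_x^s .
\]
For constant $\xi$ we write $u[\xi]=y(\xi)$ and ${\cal J}=J(\xi,\ep\p_x)$.

\begin{lem}\label{lem-miura}
{\rm(i)} The components $y^i$ of the map $y:\h\to V$ are homogeneous of degrees $m_i+1$ and freely generate $\C[\h]^W$. Thus $y$ identifies $V$ with $\h/W$.

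{\rm(ii)} At $u=u[\xi]$ one has $\Pi_2=-{\cal J}\,G\,\p_x\,{\cal J}^\dagger$, where $\dagger$ denotes the formal adjoint.
\end{lem}

\begin{proof}
(i) The algebra of ${\rm Ad}$-invariant polynomials on $\g$ restricts isomorphically onto $\C[\h]^W$ (Chevalley) and onto $\C[I+V]$ (Kostant \cite[Theorem 7]{K63}). Let $\tau_t$ be the inner automorphism that acts on $\g^j$ as $t^j$. For an invariant $F$ we have $F(I+\xi)=F(\tau_t^{-1}(I+\xi))=F(tI+\xi)$, and letting $t\to0$ gives $F(I+\xi)=F(\xi)$. As $I+\xi$ is $N$-conjugate to $I+y(\xi)$, it follows that $F(I+y(\xi))=F(\xi)$. So $y^*$ is an isomorphism $\C[V]\to\C[\h]^W$. The map $t\,\tau_t$ fixes $I$, sends $N$-orbits to $N$-orbits, and multiplies $\xi$ by $t$ and $\gamma_i$ by $t^{m_i+1}$. This gives the degrees.

(ii) In \eqref{pencil} put $\lm=0$ and $q=\xi(x)$. Since $b\in\h\oplus\n^-$, the commutator $[I+\xi,b]$ lies in $\n^-$ and is orthogonal to $a$. Hence $\{\phi,\psi\}_2=-\int\la a_0,\p_xb_0\ra\,dx$, where $a_0$, $b_0$ are the $\h$-components of $a$, $b$. These components are the gradients of $\phi$, $\psi$ as functionals of $\xi$, and the chain rule gives (ii).
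\end{proof}

\section{The main results}\label{sec-main}

The orbit space $\h/W$ carries a Frobenius structure \cite{Dub}. In terms of homogeneous basic invariants $y^i$ with $\deg y^n=h$, its flat pencil consists of the metric $g$, with contravariant Christoffel symbols $\Gamma$, given by
\begin{equation}\label{orbit}
g^{ij}=\frac{\p y^i}{\p\xi^k}G^{kl}\frac{\p y^j}{\p\xi^l},\qquad
\Gamma^{ij}_m\,dy^m=\frac{\p y^i}{\p\xi^k}G^{kl}\,d\Big(\frac{\p y^j}{\p\xi^l}\Big),
\end{equation}
and of the Saito metric $\p g/\p y^n$, with symbols $\p\Gamma/\p y^n$ \cite{SYS, Saito}. Repeated indices are summed here. The Saito metric depends on the choice of invariants only through a constant factor.

\begin{theorem}\label{thm-limit}
Under the identification $V=\h/W$, the Drinfeld--Sokolov brackets are brackets of the form \eqref{form} on the jet space of $\h/W$. Their dispersionless limit is the pair of hydrodynamic type given by the flat pencil of the Frobenius manifold $\h/W$, with an overall sign:
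\[
\Pi_2|_{\ep=0}=-\big(g^{ij}\p_x+\Gamma^{ij}_mu^m_x\big),\qquad \Pi_1|_{\ep=0}=\p_e\,\Pi_2|_{\ep=0}.
\]
\end{theorem}

The same sign is present in \cite{DLZ}. It comes from the convention in \eqref{pencil}.

\medskip

\begin{proof}
Since $\ep\Pi_2$ is polynomial in $u,\ep u_x,\dots$ and $\ep\p_x$, the operator $\Pi_2$ has the form \eqref{form} apart from a possible term $\ep^{-1}A(u)$. By Lemma \ref{lem-miura}(ii) we have $A(y(\xi))=0$, so $A=0$. Setting $\ep=0$ in the same identity gives
\[
\Pi_2^{ij}|_{\ep=0}=-\frac{\p y^i}{\p\xi^k}\,G^{kl}\,\p_x\circ\frac{\p y^j}{\p\xi^l},
\]
which by \eqref{orbit} is the first formula. Finally, $\Pi_1=\p_e\Pi_2$ by \eqref{shift}.
\end{proof}

\begin{theorem}\label{thm-main}
For every simple Lie algebra $\g$ and every nonzero invariant form on it, the Drinfeld--Sokolov bihamiltonian structure is semisimple. With a suitable numbering of the canonical coordinates, its central invariants are
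\[
c_i=\frac1{48}\la\al_i^\vee,\al_i^\vee\ra,\qquad i=1,\dots,n.
\]
\end{theorem}

If the form is normalized so that long roots have square length $2$, each value occurs the following number of times:
\[
\begin{array}{l|ccc}
\g & 1/24 & 1/12 & 1/8\\ \hline
A_n,\ D_n,\ E_n & n & 0 & 0\\
B_n & n-1 & 1 & 0\\
C_n & 1 & n-1 & 0\\
F_4 & 2 & 2 & 0\\
G_2 & 1 & 0 & 1
\end{array}
\]
In the simply laced cases the leading term comes from a semisimple Frobenius manifold and the central invariants are equal constants. These structures are therefore of topological type in the sense of \cite{DLZ}.

\section{Proof of the formula for the central invariants}\label{sec-proof}

We need two lemmas. The first is all that we use about the dispersive terms of the brackets.

\begin{lem}\label{lem-kernel}
If $\xi\in\h$ and $p=-\al_k(\xi)$ for a simple root $\al_k$, then
\[
\det\pi_2(y(\xi),p)=0.
\]
\end{lem}

\begin{proof}
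The infinitesimal gauge transformation $s(x)X_k$ changes the operator $\ep\p_x+I+\xi$ by
\[
[\,sX_k,\ \ep\p_x+I+\xi\,]=s\,H_k-\big(\ep s_x+\al_k(\xi)\,s\big)X_k .
\]
The linearization of $u[q]$ annihilates this variation. That is an identity of differential polynomials, so $s$ need not be periodic. For $s=\exp(px/\ep)$ the variation is $sH_k$, which lies in $\h$. Hence $J(\xi,p)H_k=0$. By Lemma \ref{lem-miura}(ii),
\[
\pi_2(y(\xi),p)=-J(\xi,p)\,G\,J(\xi,-p)^T,
\]
so this matrix is singular.
\end{proof}

The second lemma concerns only the Weyl group. Let $O$ denote the set of all roots of one given length, and $n_O$ the number of simple roots in it. We use three classical facts.
\begin{enumerate}
\item[(W1)] The stabilizer of a point of $\h$ is generated by the reflections that fix it, and every root is $W$-conjugate to a simple root \cite[\S\S1.5, 1.12]{Hum}.
\item[(W2)] A Coxeter element has an eigenvector $\zeta\in\h$, with eigenvalue $\exp(2\pi\sqrt{-1}/h)$, on which no root vanishes \cite[\S9]{K59}, \cite[\S\S3.17, 3.19]{Hum}.
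\item[(W3)] $|O|=h\,n_O$. Indeed, the roots split into $n$ orbits of a Coxeter element, each of size $h$, and the $i$-th orbit consists of $W$-conjugates of $\al_i$ \cite[Ch.~VI, \S1.11, Proposition 33]{Bou}.
\end{enumerate}
Define polynomials on $V$ by
\[
\Delta_O(y(\xi))=\prod_{\beta\in O}\beta(\xi),\qquad \Delta=\prod_O\Delta_O .
\]
Over the set $\Delta\ne0$ the map $y$ is locally biholomorphic, by (W1), so $g_2=-g$ is nondegenerate there.

Call $w\in V$ a {\it wall point of type} $\beta$ if $w=y(\xi_0)$ and $\pm\beta$ are the only roots that vanish at $\xi_0$. By (W1) we may take $\beta$ to be simple, and the stabilizer of $\xi_0$ is $\{1,s_\beta\}$. So $\h/W$ near $w$ is biholomorphic to $\h/\{1,s_\beta\}$ near the image of $\xi_0$. Therefore $\sigma=\beta^2$, together with an orthonormal basis $z^2,\dots,z^n$ of $\beta^\perp\subset\h^*$, is a system of holomorphic coordinates near $w$. In these coordinates
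\begin{equation}\label{local}
g_2=-\diag\big(4\la\beta,\beta\ra\,\sigma,\,1,\dots,1\big),\qquad
\Delta=\sigma\cdot(\text{a nonvanishing function}).
\end{equation}

\begin{lem}\label{lem-line}
For generic $u\in V$, the polynomial $\Delta(u-\lm e)$ in $\lm$ has degree $n$ and simple zeros $\lm^1,\dots,\lm^n$. Each $u-\lm^ie$ is a wall point, and exactly $n_O$ of these points have their type in $O$.
\end{lem}

\begin{proof}
Give $u^i$ the weight $m_i+1$. By (W3), $\Delta_O$ is homogeneous of weight $h\,n_O$, so
\[
\Delta_O=C_O\,(u^n)^{n_O}+\text{terms of lower degree in }u^n
\]
with a constant $C_O$. For $\zeta$ as in (W2), an invariant of positive degree less than $h$ vanishes at $\zeta$. Thus $y(\zeta)\in\C e$. Since $\Delta_O(y(\zeta))\ne0$, we get $C_O\ne0$. Hence $\Delta_O(u-\lm e)$ has degree $n_O$ in $\lm$, and $\Delta(u-\lm e)$ has degree $n$.

The zeros of $\Delta$ that are not wall points form the image $Z$ of finitely many subspaces of $\h$ of codimension two. So $Z+\C e$ has dimension less than $n$, and a generic line $u-\lm e$ misses $Z$. At the wall points $d\Delta\ne0$ by \eqref{local}, so $\Delta$ has no repeated factor. Its discriminant with respect to $u^n$ is then a nonzero polynomial, and the zeros on a generic line are simple. Finally, a wall point is a zero of $\Delta_O$ exactly when its type is in $O$.
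\end{proof}

\noindent{\it Proof of Theorem \ref{thm-main}.}
Take $u$ as in Lemma \ref{lem-line}; the $\lm^i$ are holomorphic near $u$. Fix $i$. Let $w=u-\lm^ie$ be of type $\beta$, with $\beta$ simple, and let $\sigma$ be as in \eqref{local}. Since the zero $\lm^i$ is simple,
\[
\kappa:=\p_e\sigma(w)\ne0 .
\]
We identify all cotangent spaces of $V$ by translation. Differentiating the identity $\sigma(u-\lm^i(u)e)=0$ gives
\begin{equation}\label{dl}
d\sigma(w)=\kappa\,d\lm^i(u).
\end{equation}

{\it Semisimplicity.} By \eqref{shift} we have $g_2(u)-\lm g_1(u)=g_2(u-\lm e)$. This matrix is singular exactly for $\lm=\lm^1,\dots,\lm^n$, so its determinant has degree $n$ in $\lm$ and $g_1(u)$ is invertible. By \eqref{local} and \eqref{dl}, the nonzero covector $d\lm^i$ lies in the kernel of $g_2(u)-\lm^ig_1(u)$. Thus $d\lm^1,\dots,d\lm^n$ are eigenvectors of $g_1^{-1}g_2$ with distinct eigenvalues. They form a basis, orthogonal for both metrics, and so the $\lm^i$ are canonical coordinates.

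{\it The metric.} By \eqref{local}, the identity $g_2(d\sigma,d\sigma)=-4\la\beta,\beta\ra\sigma$ holds near $w$. Apply $\p_e$ and use $\p_eg_2=g_1$:
\[
g_1(d\sigma,d\sigma)+2\,g_2(d\sigma,d\,\p_e\sigma)=-4\la\beta,\beta\ra\,\p_e\sigma .
\]
At $w$ the second term vanishes, because $d\sigma$ is in the kernel of $g_2(w)$. Also $g_1(w)=g_1(u)$, because $g_2(u-\lm e)$ is affine in $\lm$. With \eqref{dl} this gives
\begin{equation}\label{fi}
f^i=g_1(d\lm^i,d\lm^i)=-\frac{4\la\beta,\beta\ra}{\kappa}.
\end{equation}

{\it The dispersive term.} For small $p$ the equation $\sigma(u-\lm e)=p^2$ has a solution
\[
\lm(p)=\lm^i-\frac{p^2}{\kappa}+O(p^4).
\]
The point $u-\lm(p)e$ equals $y(\xi)$ for some $\xi$ with $\beta(\xi)^2=p^2$. Replacing $\xi$ by $s_\beta\xi$ if necessary, we have $p=-\beta(\xi)$. By \eqref{shift} and Lemma \ref{lem-kernel},
\[
\det\big(\pi_2(u,p)-\lm(p)\,\pi_1(u,p)\big)=\det\pi_2(y(\xi),p)=0 .
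\]
Lemma \ref{lem-disp} now gives $3f^ic_i=-1/\kappa$. Dividing by \eqref{fi}, the unknown $\kappa$ cancels:
\[
c_i=\frac1{12\la\beta,\beta\ra}=\frac1{48}\la\beta^\vee,\beta^\vee\ra .
\]
By Lemma \ref{lem-line}, each root length occurs among the types of the points $u-\lm^ie$ as often as it does among the simple roots. So the $\lm^i$ can be numbered in such a way that the $i$-th type has the length of $\al_i$. \hfill$\square$

\section{Conclusion}\label{sec-concl}

The proof shows why the answer depends only on root lengths. Each central invariant belongs to one wall, and across that wall the computation is the one for $sl_2$. There, with $\la\beta,\beta\ra=2$ and $e=X_1$, the Miura map is $u=\xi^2+\ep\xi_x$ and $\pi_2=-2u+p^2/2$. One has $\sigma=4u$, $\kappa=4$, $f=-2$ and $c=1/24$.

The proof also explains an observation made experimentally in \cite{DLZ}. Up to a factor independent of $\lm$,
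\[
\det\big(g_2(u)-\lm g_1(u)\big)=\prod_O\Delta_O(u-\lm e).
\]
Each $\Delta_O$ is irreducible: it has no repeated factor, and its zero set is the image of a single hyperplane, because roots of equal length are $W$-conjugate. So the characteristic polynomial has one irreducible factor for each root length. The degree of that factor in $\lm$ is the number of simple roots of that length, and the canonical coordinates given by its zeros share the same central invariant.

\end{document}
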